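# Second-Order Resolvability, Intrinsic Randomness, and Fixed-Length Source Coding for Arbitrary Mixtures of Absolutely Regular Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nomura and Han determined the second-order rates of resolvability, intrinsic randomness and fixed-length source coding for countable mixtures of i.i.d. or Markov sources, and for general mixtures of finite-alphabet i.i.d. sources. We determine these rates for an arbitrary mixture of stationary sources on a countable alphabet, assuming a Doukhan–Massart–Rio condition on each component. For a finite alphabet the condition is summability of the β-mixing coefficients, and we show that this rate cannot be weakened. The formula contains a new term: each Gaussian peak of the information spectrum is displaced by the redundancy of the mixture for that component. This gives a necessary and sufficient condition for the Nomura–Han formula. In particular, that formula holds for all mixtures of i.i.d. sources with a given marginal $p(1)\ge p(2)\ge\cdots$ of finite varentropy if and only if $k^2p(k)\to0$.

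## I. Introduction

Resolvability, intrinsic randomness and fixed-length source coding are all governed by the distribution of the self-information of the source [2]. General formulas for their second-order rates are known [1], [3], but to evaluate them one must locate this distribution to within $o(\sqrt n)$.

Nomura and Han [1] did so for mixed sources. Their answer is a mixture of Gaussian laws, each centered at the entropy of one component. It rests on the fact that the self-information of the mixture is within $o(\sqrt n)$ of that of the active component, which holds when the components are countable in number or the types are polynomial in number. General mixtures were later treated in Slepian–Wolf coding [4], channel coding [5], hypothesis testing [6] and quantum source coding [7], with memoryless components and finite alphabets or dimensions.

For a single ergodic source, asymptotic normality of the self-information was proved by Ibragimov [8] under mixing and regularity assumptions; see Kontoyiannis [9] for the consequences in coding. Haydn [10] dispensed with regularity for β-mixing sources. He requires a moment of order $r>4$ and polynomial mixing with exponent larger than $8+24/(r-4)$.

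In this paper the mixing measure is arbitrary, the alphabet is countable, and the components may have infinite memory. The two self-informations can then differ by much more than $\sqrt n$. Our main observation is that, given the component, their difference is *deterministic* up to $o(\sqrt n)$. This yields the exact second-order rates. The same proof establishes the asymptotic normality of the components, for which a moment of order $r>2$ and an exponent larger than $r/(r-2)$ suffice.

Section II recalls the general formulas. Section III describes the information spectrum of a mixed source, and Section IV derives the rates. Section V shows when the new term is present, and Section VI shows in what sense our hypothesis is optimal. The longer proofs are in the appendices.

## II. Second-Order Asymptotics for General Sources

Logarithms are natural, $d$ is the $\ell_1$ distance between distributions, and $U_M$ is uniform on $\{1,\dots,M\}$. Let $Y^n$ be a source with law $P$, and put
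$$f_n=-\log P(Y^n).$$

**Definition 2.1.** Let $a\in\mathbb R$ and $0\le\varepsilon<1$, and write $R_n=(\log M_n-na)/\sqrt n$.

- The *resolvability* $S_r(a,2\varepsilon)$ is the infimum of $\limsup R_n$ over sequences of maps with $\limsup d(Y^n,\phi_n(U_{M_n}))\le2\varepsilon$.
- The *intrinsic randomness* $S_\iota(a,2\varepsilon)$ is the supremum of $\liminf R_n$ over sequences of maps with $\limsup d(U_{M_n},\phi_n(Y^n))\le2\varepsilon$.
- The *source coding rate* $L_f(a,\varepsilon)$ is the infimum of $\limsup R_n$ over sequences of codes of size $M_n$ whose error probabilities have limit superior at most $\varepsilon$.

**Theorem 2.1** (Hayashi [3]; Nomura and Han [1, Section III]). With $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$,
$$S_r(a,2\varepsilon)=L_f(a,\varepsilon)=\inf\Big\{b:\limsup_n\Pr\{f_n\ge na+b\sqrt n\}\le\varepsilon\Big\},$$
$$S_\iota(a,2\varepsilon)=\sup\Big\{b:\limsup_n\Pr\{f_n\le na+b\sqrt n\}\le\varepsilon\Big\}.$$

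## III. Information Spectrum of Mixed Sources

Let $\mathcal Y$ be a countable alphabet, let $(Y_i)$ be the coordinates on $\mathcal Y^{\mathbb Z}$, and put $Y^n=(Y_1,\dots,Y_n)$. Given a probability space $(\Lambda,w)$ and a measurable family of stationary laws $P_\theta$, the *mixed source* is
$$P=\int_\Lambda P_\theta\,dw(\theta).$$
We write $P_\theta^n$ and $P^n$ for the laws of $Y^n$, and $H_\theta$ for the entropy rate of $P_\theta$.

**Definition 3.1.** The *redundancy* of the mixture at $\theta$ is
$$D_n(\theta)=D(P_\theta^n\,\|\,P^n).$$
Its average over $w$ is the mutual information $I(\Theta;Y^n)$, where $\Theta\sim w$ is the active component.

For $k\ge1$, let $\beta_\theta(k)$ be the total variation distance (supremum over events) between the $P_\theta$-law of $(Y_{\le0},Y_{\ge k})$ and the product of its two marginals. Put $\beta_\theta(0)=1$. For a random variable $Z$, let $Q_Z(u)=\inf\{t\ge0:P_\theta(|Z|>t)\le u\}$. The norm of Doukhan, Massart and Rio [11] is given by
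$$\|Z\|_\theta^2=\sum_{k\ge0}\int_0^{\beta_\theta(k)}Q_Z(u)^2\,du .$$

**Condition (M).** There is a strictly positive distribution $q$ on $\mathcal Y$ such that $\ell=\log(4/q)$ satisfies $\|\ell(Y_0)\|_\theta<\infty$ for $w$-almost every $\theta$.

**Remark 3.1.** No uniformity in $\theta$ is required. Condition (M) implies $\sum_k\beta_\theta(k)<\infty$, and it holds in each of the following cases.

1. The alphabet is finite and $\sum_k\beta_\theta(k)<\infty$ for almost every $\theta$.
2. The components are i.i.d. on $\mathbb N$ with $E_\theta\log^2Y_0<\infty$. Take $q(k)\propto k^{-2}$.
3. The components are i.i.d., and either the marginal $P^1$ has finite varentropy, or there are countably many components, each of finite varentropy. Take $q\ge P^1/2$.
4. $E_\theta\,\ell(Y_0)^r<\infty$ and $\beta_\theta(k)=O(k^{-\gamma})$, where $r>2$ and $\gamma>r/(r-2)$. This follows from Hölder's inequality.

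The rates will be read off from the following theorem.

**Theorem 3.1.** Assume (M).

1. For almost every $\theta$, the limit $\sigma_\theta^2=\lim_n\frac1n\operatorname{Var}_\theta(\log P_\theta(Y^n))$ exists and is finite, and under $P_\theta$
$$\frac{-\log P_\theta(Y^n)-nH_\theta}{\sqrt n}\ \Longrightarrow\ N(0,\sigma_\theta^2).$$
2. In $w$-probability,
$$\frac1nD_n(\theta)\to0\qquad\text{and}\qquad\frac1n\operatorname{Var}_\theta\Big(\log\frac{P_\theta(Y^n)}{P(Y^n)}\Big)\to0 .$$

*Proof.* See Appendices A and B. ∎

## IV. Second-Order Rates for Mixed Sources

As in [1], let $\Phi(x)=\int_x^\infty(2\pi)^{-1/2}e^{-z^2/2}dz$ be the Gaussian upper tail. We read $\Phi(x/0)$ as $1\{x\le0\}$. Put
$$\Lambda_0(a)=\{\theta:H_\theta=a\},\qquad\Lambda_1(a)=\{\theta:H_\theta>a\},$$
$$F_n(a,b)=w(\Lambda_1(a))+\int_{\Lambda_0(a)}\Phi\Big(\frac{b-D_n(\theta)/\sqrt n}{\sigma_\theta}\Big)\,dw(\theta).$$

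**Theorem 4.1 (main theorem).** Assume (M). For all $a\in\mathbb R$ and $0\le\varepsilon<1$,
$$S_r(a,2\varepsilon)=L_f(a,\varepsilon)=\inf\Big\{b:\limsup_nF_n(a,b)\le\varepsilon\Big\},\tag{4.1}$$
$$S_\iota(a,2\varepsilon)=\sup\Big\{b:\liminf_nF_n(a,b)\ge1-\varepsilon\Big\}.\tag{4.2}$$

*Proof.* By Theorem 3.1 and Chebyshev's inequality,
$$f_n=nH_\Theta+D_n(\Theta)+\sqrt n\,(V_n+V_n').$$
Here $V_n\Rightarrow N(0,\sigma_\theta^2)$ given $\Theta=\theta$, and $V_n'\to0$ in probability under the joint law. Set
$$\Gamma_n(x)=\int_\Lambda\Phi\Big(\frac{x-nH_\theta-D_n(\theta)}{\sqrt n\,\sigma_\theta}\Big)dw(\theta).$$
Weak convergence is convergence in the Lévy metric. Integrating over $\theta$, we therefore get, for each $\eta>0$ and uniformly in $x$,
$$\Gamma_n(x+\eta\sqrt n)-o(1)\le\Pr\{f_n>x\}\le\Pr\{f_n\ge x\}\le\Gamma_n(x-\eta\sqrt n)+o(1).\tag{4.3}$$

Take $x=na+b\sqrt n$. Since $D_n/n\to0$, the integrand of $\Gamma_n$ tends in measure to $1$ where $H_\theta>a$ and to $0$ where $H_\theta<a$. Hence $\Gamma_n(na+b\sqrt n)=F_n(a,b)+o(1)$. Substitute (4.3) into Theorem 2.1 and let $\eta\downarrow0$. ∎

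The Nomura–Han formula is obtained by deleting $D_n$. It gives the rate as the solution $b^*$ of
$$F^*(a,b):=w(\Lambda_1(a))+\int_{\Lambda_0(a)}\Phi(b/\sigma_\theta)\,dw(\theta)=\varepsilon.\tag{4.4}$$

**Corollary 4.1.** Assume (M). Suppose that $\sigma_\theta>0$ on $\Lambda_0(a)$ and that $0<\varepsilon-w(\Lambda_1(a))<w(\Lambda_0(a))$. Then $S_r(a,2\varepsilon)=L_f(a,\varepsilon)\ge b^*$. Equality holds if and only if $D_n/\sqrt n\to0$ in $w$-measure on $\Lambda_0(a)$.

*Proof.* Since $D_n\ge0$, we have $F_n\ge F^*$. If $D_n/\sqrt n\to0$ in measure, then $F_n\to F^*$ and equality follows.

Otherwise there is $\eta>0$ such that, for infinitely many $n$, we have $D_n\ge\eta\sqrt n$ on a subset of $\Lambda_0(a)$ of measure at least $\eta$. The function
$$\theta\mapsto\min_{b^*\le b\le b^*+1}\big[\Phi((b-\eta)/\sigma_\theta)-\Phi(b/\sigma_\theta)\big]$$
is strictly positive, so its integrals over such subsets are bounded below by some $\kappa>0$. Thus $\limsup_nF_n(a,b)\ge F^*(a,b)+\kappa>\varepsilon$ for $b$ slightly larger than $b^*$. ∎

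**Remark 4.1.** For a countable mixture, $D_n(\theta)\le-\log w(\{\theta\})$. For finite-alphabet i.i.d. components, $I(\Theta;Y^n)\le|\mathcal Y|\log(n+1)$. Thus Theorem 4.1 contains the rate formulas of [1, Sections V–VIII], with Markov components taken aperiodic and $\sigma_\theta^2$ as in Theorem 3.1.

**Remark 4.2.** If $\sigma_\theta>0$ almost everywhere, then (4.3) gives $\Pr\{f_n\ge x\}=\Gamma_n(x)+o(1)$ uniformly in $x$. By [1, Lemmas 7.1 and 7.2], the least error probability of a code of size $M_n$ is then $\Gamma_n(\log M_n)+o(1)$. So the asymptotic equation of [1, Theorem 8.3] extends once $H_\theta$ is replaced by $H_\theta+D_n(\theta)/n$.

## V. Mixed Sources with Non-Negligible Redundancy

### A. Mixtures of i.i.d. Sources with Countably Infinite Alphabet

In [1] an infinite alphabet is allowed for countable mixtures, and a general mixture is allowed for finite alphabets. The next theorem gives the exact threshold at which the two can be combined.

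**Theorem 5.1.** Let $p(1)\ge p(2)\ge\cdots>0$ be a distribution with $\sum_kp(k)\log^2p(k)<\infty$. Consider mixtures of i.i.d. sources with marginal $P^1=p$.

1. If $k^2p(k)\to0$, then every such mixture has $D_n/\sqrt n\to0$ in $w$-probability. Hence (4.1) and (4.2) hold with $F^*$ in place of $F_n$.
2. Otherwise there is such a mixture, all of whose components have the same entropy $H$ and the same varentropy $\sigma^2>0$, for which
$$S_r(H,2\varepsilon)=L_f(H,\varepsilon)=\sigma\Phi^{-1}(\varepsilon)+\kappa\qquad(0<\varepsilon<1)$$
with a constant $\kappa\in(0,\infty]$. If $k^2p(k)\to c\in(0,\infty)$, then $\kappa=\sqrt{\pi c/2}\,\log2$.

*Proof.* See Appendix C. ∎

### B. Mixtures of Finite-Alphabet Sources with Memory

When the components have memory, (4.4) can fail on a finite alphabet. The following construction is in the spirit of Dębowski's Santa Fe processes [12].

**Theorem 5.2.** There is a mixed source on five letters whose components satisfy $\beta_\theta(k)\le(4/5)^k$ and share the same $H$ and the same $\sigma>0$, but for which all three second-order rates at $a=H$ equal $+\infty$.

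*Proof.* Let $(B_t)$ be i.i.d. on $\{*,0,1\}$ with probabilities $(1/5,2/5,2/5)$. Let $u_t$ be the binary word read since the last $*$, up to and including time $t$. Under $w$, let $\theta(u)$ be independent fair bits indexed by the nonempty binary words. Put $Y_t=*$ if $B_t=*$, and $Y_t=(B_t,\theta(u_t))$ otherwise.

Resampling $B_{\le0}$ leaves $Y_{\ge k}$ unchanged if a $*$ occurs in $[1,k]$. This gives the bound on $\beta_\theta$. With $g_n=-\log\Pr(B^n)$ we have
$$0\le-\log P_\theta(Y^n)-g_n\le-\log\Pr(u_0),$$
and the right side has finite mean. So $H_\theta$ and $\sigma_\theta$ are those of $(B_t)$.

For the mixture, $f_n\ge g_n+K_n\log2$, where $K_n$ counts the nonempty binary words $u$ such that $*u$ occurs in $B^n$. Let $m=\lfloor\log_3n\rfloor$. A given word of length $m$ is missed with probability at most
$$\big(1-\tfrac15(\tfrac25)^m\big)^{\lfloor n/(m+1)\rfloor}\to0.$$
By Markov's inequality, $K_n\ge2^{m-1}\ge n^{\log_32}/4$ with probability tending to one. Since $\log_32>1/2$, we have $(f_n-nH)/\sqrt n\to\infty$ in probability, and Theorem 2.1 applies. ∎

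## VI. Optimality of the Hypothesis

For countable mixtures, asymptotic normality of the components is all that is needed [1, Remark 8.1]. One may ask whether it also suffices for Theorem 4.1, and whether (M) can be relaxed in other ways.

**Theorem 6.1.**

1. Let $1\ge\gamma(1)\ge\gamma(2)\ge\cdots\to0$ with $\sum_k\gamma(k)=\infty$. There is a stationary binary source with $\beta(k)\le\gamma(k)$ and entropy rate $H$ such that, for all small $\varepsilon>0$, either $L_f(H,\varepsilon)=+\infty$ or $S_\iota(H,2\varepsilon)=-\infty$.
2. There is a finite-alphabet mixture whose components have $\beta_\theta(k)=O(1/k)$ and asymptotically normal self-information, with common parameters $H$ and $\sigma>0$, for which (4.1) fails at $a=H$ for all small $\varepsilon>0$.
3. There is a mixture of i.i.d. sources, each of finite varentropy, for which (4.1) fails. Thus $q$ in (M) cannot be allowed to depend on $\theta$.

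*Proof.* See Appendix D. ∎

## VII. Concluding Remarks

Under (M), the second-order rates of a mixed source are determined by three quantities attached to each component: its entropy rate, its varentropy rate and its redundancy. The redundancy is not a single-letter quantity in general, and Section V shows that it cannot be omitted. For finite alphabets the mixing rate in (M) is the best possible. For infinite alphabets we have not shown that every trade-off between moments and mixing expressed by (M) is optimal.

## Appendix A. Three Lemmas

Changing one letter can change the self-information by an infinite amount. We therefore smooth the source near a cut point and move the cut across the block. This writes the self-information as a sum of controlled increments, which turn out to have the same limit for $P$ and for $P_\theta$. Coupling is a standard way to bound variances of Lipschitz functions (see, e.g., [13]). The smoothing makes it applicable here.

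Let $T$ be the shift and $\mathcal F_s=\sigma(Y_i:i\le s)$. We write $\|\cdot\|_2$ for the norm of $L^2(P_\theta)$ and $\|\ell\|_\theta$ for $\|\ell(Y_0)\|_\theta$. Note that $\|Z\|_2\le\|Z\|_\theta$. We use three facts.

**(F1)** For every event $A$, $E[Z^21_A]\le\int_0^{\Pr(A)}Q_Z^2$.

**(F2)** If $|Z_j|\le V$, $\|V\|_\theta<\infty$ and $Z_j\to0$ in probability, then $\|Z_j\|_\theta\to0$. Indeed, $Q_{Z_j}\le Q_V$ and $Q_{Z_j}\to0$ pointwise.

**(F3)** (Maximal coupling; Goldstein [14], see [15, Theorem 5.1].) Let $Y\sim P_\theta$ and $s\in\mathbb Z$. On an extended space there is $Y^*\sim P_\theta$, independent of $\mathcal F_s$, such that for every $k\ge1$ the event $A_k=\{Y_i^*\ne Y_i\text{ for some }i\ge s+k\}$ has probability $\beta_\theta(k)$.

Let $\mu$ stand for either $P$ or $P_\theta$. Let $J,J'$ be independent, each equal to $j\ge0$ with probability $2^{-j-1}$. Draw a sequence from $\mu$ and overwrite its coordinates in $(s-J',s+J]$ by independent letters with law $q$. Call the resulting law $\mu^{[s]}$. For a finite interval $W$, its cylinder probabilities are
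$$\mu^{[s]}(z_W)=\sum_{i\le s\le j}2^{-(j-i)-2}\,\mu(z_{W\setminus(i,j]})\prod_{k\in W\cap(i,j]}q(z_k).\tag{A.1}$$
Put $h_s(z)=-\log\mu^{[s]}(z_W)$. A term of (A.1) with $(i,j]\supset W$ shows that $0\le h_s(z)\le\mathrm{const}+\sum_{k\in W}\ell(z_k)$. This gives the square integrability of $h_s$ used below.

**Lemma A.1.** If $s,t\in[u,v]$ and $z,z'$ agree outside $(u,v]$, then
$$h_t(z')\le h_s(z)+\sum_{k\in(u,v]}\ell(z_k').$$

*Proof.* Match the term $(i,j)$ of $\mu^{[s]}(z_W)$ with the term $(i',j')=(\min(i,u),\max(j,v))$ of $\mu^{[t]}(z'_W)$. Then $(i',j']=(i,j]\cup(u,v]$, so the $\mu$-factor does not decrease. The weight is multiplied by at least $2^{-(v-u)}$, and the $q$-product by at least $\prod_{k\in(u,v]}q(z'_k)$.

Each $(i',j')$ arises at most $(s-u+1)(v-s+1)\le2^{v-u}$ times. Therefore
$$\mu^{[t]}(z'_W)\ge\mu^{[s]}(z_W)\prod_{k\in(u,v]}\frac{q(z'_k)}4.\qquad∎$$

Put $f=-\log\mu(Y_W)$ and
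$$e_s=f-h_s(Y)=\log\frac{\mu^{[s]}(Y_W)}{\mu(Y_W)}.$$
The term $i=j=s$ of (A.1) gives $e_s\ge-\log4$. Markov's inequality gives $\mu(e_s>x)\le e^{-x}$. Hence $E_\mu e_s^2\le(\log4)^2+2\le4$, that is,
$$\|e_s\|_2^2\le4\quad(\mu=P_\theta),\qquad\qquad\int\|e_s\|_2^2\,dw\le4\quad(\mu=P).\tag{A.2}$$
In particular, in both cases $f\in L^2(P_\theta)$ for almost every $\theta$.

For either choice of $\mu$, define
$$N_s(y)=\int h_s(y_{\le s}\,y'_{>s})\,P_\theta(dy'),\qquad X_s=X_s^{\mu,W}=N_s-N_{s-1}.$$
These variables are $\mathcal F_s$-measurable. By Lemma A.1 and stationarity,
$$|X_s|\le\ell(Y_s)+E_\theta\ell(Y_0),\qquad X_s^{\mu,W}=X_0^{\mu,W-s}\circ T^s.\tag{A.3}$$

**Lemma A.2.** If $Z$ is $\mathcal F_s$-measurable and $\|Z\|_\theta<\infty$, then
$$|E_\theta[Z(f-N_s)]|\le\|Z\|_\theta\big(\|e_s\|_2+2\|\ell\|_\theta\big).\tag{A.4}$$
Consequently, for $t\ge s$,
$$|E_\theta[Z(N_t-N_s)]|\le\|Z\|_\theta\big(\|e_s\|_2+\|e_t\|_2+4\|\ell\|_\theta\big).\tag{A.5}$$

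*Proof.* Take $Y^*$ from (F3) and put $\hat Y=Y_{\le s}Y^*_{>s}$. Then $E_\theta[ZN_s]=E[Zh_s(\hat Y)]$. The events $A_k$ decrease, and almost surely only finitely many occur. So Lemma A.1 gives
$$|h_s(Y)-h_s(\hat Y)|\le\sum_{k\ge1}1_{A_k}\big(\ell(Y_{s+k})+\ell(Y^*_{s+k})\big).$$
By Cauchy–Schwarz and (F1),
$$\sum_{k\ge1}E\big[|Z|1_{A_k}\ell(Y_{s+k})\big]\le\|Z\|_\theta\|\ell\|_\theta,$$
and the same holds with $Y^*$. Since $f=h_s(Y)+e_s$, we obtain (A.4). Applying it at $s$ and at $t$ gives (A.5). ∎

We write $W\to\mathbb Z$ for any sequence of finite intervals that eventually contain each finite set.

**Lemma A.3.** There is a jointly measurable function $\xi=\xi(\theta,y)$, which is $\mathcal F_0$-measurable in $y$ and obeys the bound on $X_0$ in (A.3), such that as $W\to\mathbb Z$,
$$\|X_0^{P_\theta,W}-\xi\|_\theta\to0\ \text{ for almost every }\theta,\qquad\|X_0^{P,W}-\xi\|_\theta\to0\ \text{ in }w\text{-probability}.$$

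*Proof.* *1) Likelihood ratios.* For $c\in\mathcal Y$, let $z^c$ be $z$ with coordinate $0$ replaced by $c$. Define a measure $\lambda_c^\mu$ by
$$\lambda^\mu_c(z_W)=\mu^{[-1]}(z^c_W)\qquad(W\ni0).$$
It is finite on each set $\{z_0=c'\}$. By Lemma A.1,
$$e^{-\ell(c)}\le\rho_c^{\mu,W}(z):=\frac{\lambda_c^\mu(z_W)}{\mu^{[0]}(z_W)}\le e^{\ell(z_0)}.\tag{A.6}$$
Hence $\rho^\mu_c=d\lambda_c^\mu/d\mu^{[0]}$ exists and has a version obeying the same bounds everywhere. Its conditional expectation given $z_W$ is $\rho_c^{\mu,W}$.

Functions of finitely many coordinates are dense in $L^1$. Applying this on each set $\{z_0=c'\}$, we get $\rho_c^{\mu,W}\to\rho_c^\mu$ in $\mu^{[0]}$-probability. Also, by definition,
$$X_0^{\mu,W}(y)=\int\log\rho^{\mu,W}_{y_0'}(y_{\le0}\,y'_{>0})\,P_\theta(dy').\tag{A.7}$$

*2) The limits for $P$ and $P_\theta$ agree.* Let $\pi(z)$ be the family of limiting word frequencies of $z_1z_2\cdots$. By (M), $P_\theta$ is ergodic. Finitely many changes do not affect frequencies. Thus $\pi=P_\theta$ almost everywhere under both $P_\theta^{[0]}$ and $\lambda_c^{P_\theta}$.

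The measures $\mu^{[0]}$ and $\lambda^\mu_c$ are linear in $\mu$. So, for a cylinder $C$ fixing coordinate $0$ and a measurable set $B$ of stationary laws,
$$\int_{\{P_\theta\in B\}}\lambda_c^{P_\theta}(C)\,dw=\lambda_c^P(C\cap\{\pi\in B\})=\int_{\{P_\theta\in B\}}\Big(\int_C\rho_c^P\,dP_\theta^{[0]}\Big)dw.$$
Both integrands are measurable functions of $P_\theta$, so they agree almost everywhere. There are countably many pairs $(c,C)$. Hence, for almost every $\theta$, the function $\rho_c^P$ is a version of $\rho_c^{P_\theta}$ for every $c$. Define $\xi$ by the right side of (A.7), with $\rho^P$ in place of $\rho^{\mu,W}$.

*3) Change of measure.* Let $\hat P_\theta$ be the law of $y_{\le0}y'_{>0}$ under $P_\theta\otimes P_\theta$. We claim that $\hat P_\theta\ll P_\theta^{[0]}$.

Suppose $P_\theta^{[0]}(A)=0$. Since $q>0$ and $\mathcal Y$ is countable, for $P_\theta$-almost every $y$ no sequence differing from $y$ in finitely many places lies in $A$. By (F3), $\hat P_\theta$ is the law of such a modification of $Y$. Thus $\hat P_\theta(A)=0$.

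For $\mu=P_\theta$, it follows that the integrand in (A.7) converges in $P_\theta\otimes P_\theta$-probability, because $y_0'$ takes countably many values. By (A.6) it is dominated by $\ell(y_0)+\ell(y_0')$. Hence $X_0^{P_\theta,W}\to\xi$ in $L^1(P_\theta)$, and (F2) gives the first assertion.

For $\mu=P$, the convergence in Step 1 holds in probability under $w(d\theta)P_\theta^{[0]}(dz)$, and therefore under $w(d\theta)\hat P_\theta(dz)$. So every subsequence has a further subsequence along which the integrand in (A.7) converges for almost every $(\theta,y,y')$. Along it, dominated convergence and (F2) give $\|X_0^{P,W}-\xi\|_\theta\to0$ for almost every $\theta$. This proves the second assertion. ∎

## Appendix B. Proof of Theorem 3.1

Put $\xi_s=\xi\circ T^s$, $S_m=\xi_1+\dots+\xi_m$ and $C_\theta=4+4\|\ell\|_\theta$. In (A.5), take $\mu=P_\theta$ and let $W\to\mathbb Z$. By (A.2) and Lemma A.3, for $0\le s\le t$ and $\mathcal F_s$-measurable $Z$ of finite norm,
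$$|E_\theta[Z(S_t-S_s)]|\le C_\theta\|Z\|_\theta.\tag{B.1}$$
Taking $Z=1$ and $t\to\infty$ shows that $E_\theta\xi=0$.

*1) Asymptotic normality of $S_n$.* We use the theorem of Dedecker and Rio [16, Theorem 1] in the following form. Let $(\xi_s)$ be a centered, square-integrable, adapted stationary sequence in an ergodic system. If $\xi_0E[S_m|\mathcal F_0]$ converges in $L^1$, then $ES_n^2/n$ has a finite limit $\sigma^2$, and $S_n/\sqrt n\Rightarrow N(0,\sigma^2)$.

Let $G_m=E_\theta[S_m|\mathcal F_0]$. Applying (B.1) to $|Z|\operatorname{sign}G_m$ gives
$$E_\theta|ZG_m|\le C_\theta\|Z\|_\theta\qquad(Z\ \mathcal F_0\text{-measurable}).\tag{B.2}$$
Now $\|1_A\|_\theta^2=\sum_k\min(\beta_\theta(k),P_\theta(A))$, which is bounded and tends to $0$ with $P_\theta(A)$. So $(G_m)$ is uniformly integrable. By the Dunford–Pettis theorem, its Cesàro means have a weak limit point $R\in L^1(\mathcal F_0)$.

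The operator $Kg=E_\theta[g\circ T|\mathcal F_0]$ is a contraction of $L^1$, and $G_{m+1}=G_1+KG_m$. Averaging over $m$ gives $R=G_1+KR$. Hence $G_m=R-K^mR$.

Since $\beta_\theta(k)\to0$, the σ-field $\bigcap_m\mathcal F_{-m}$ is trivial. Backward martingale convergence gives
$$\|K^mR-E_\theta R\|_1=\|E_\theta[R|\mathcal F_{-m}]-E_\theta R\|_1\to0.$$
So $G_m$ converges in $L^1$. By (B.2), for every $x>0$,
$$E_\theta|\xi_0(G_m-G_{m'})|\le x\|G_m-G_{m'}\|_1+2C_\theta\big\|\xi_01_{\{|\xi_0|>x\}}\big\|_\theta .$$
The last term tends to $0$ as $x\to\infty$, by (F2). Thus $\xi_0G_m$ converges in $L^1$, and the Dedecker–Rio theorem applies. Call the limiting variance $\sigma_\theta^2$.

*2) Approximation of both self-informations by $S_n$.* Take $W=(0,n]$ and $Z_s=X_s^{\mu,W}-\xi_s$. Then $N_0$ is constant and $N_n=h_n(Y)$, so
$$f-S_n=N_0+e_n+\sum_{s=1}^nZ_s.\tag{B.3}$$
Expanding the square,
$$E_\theta\Big(\sum_{s=1}^nZ_s\Big)^2=\sum_sE_\theta Z_s^2+2\sum_sE_\theta\big[Z_s\big((N_n-N_s)-(S_n-S_s)\big)\big].$$
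Put
$$u_n=\frac1n\sum_s\|Z_s\|_\theta^2,\qquad v_n=\frac1n\sum_s(\|e_s\|_2+\|e_n\|_2)^2.$$
By (A.5), (B.1) and Cauchy–Schwarz,
$$\frac1nE_\theta\Big(\sum_sZ_s\Big)^2\le u_n+2\sqrt{u_n}\,\big(\sqrt{v_n}+2C_\theta\big).\tag{B.4}$$

By (A.3), $\|Z_s\|_\theta=\|X_0^{\mu,(-s,n-s]}-\xi\|_\theta$. This is at most the finite constant $C'_\theta=2\|\ell(Y_0)+E_\theta\ell(Y_0)\|_\theta$.

For $\mu=P_\theta$, Lemma A.3 gives $u_n\to0$, and (A.2) gives $v_n\le16$.

For $\mu=P$, Lemma A.3 and bounded convergence show that $\int(\|Z_s\|_\theta/C'_\theta)^2dw\to0$ as $\min(s,n-s)\to\infty$. So $u_n\to0$ in $w$-probability. By (A.2), $v_n$ and $\|e_n\|_2$ are bounded in $w$-probability.

From (B.3) and (B.4) we conclude that
$$\tfrac1n\operatorname{Var}_\theta(-\log P_\theta(Y^n)-S_n)\to0\quad\text{for almost every }\theta,\tag{B.5}$$
$$\tfrac1n\operatorname{Var}_\theta(-\log P(Y^n)-S_n)\to0\quad\text{in }w\text{-probability}.\tag{B.6}$$
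The same $S_n$ appears in both lines, so the variance assertion of Part 2 follows.

*3) Centering.* Write $H(n)$ for the entropy of $P_\theta^n$. Take $\mu=P_\theta$, $W=(0,n]$ and $0\le s\le n$. Then $E_\theta N_s$ is a cross-entropy under $P_\theta^s\otimes P_\theta^{n-s}$. Gibbs' inequality and (A.4) with $Z=1$ give
$$H(s)+H(n-s)\le E_\theta N_s\le H(n)+C_\theta\|1\|_\theta.$$
As $n\to\infty$, $H(n)-H(n-s)\to sH_\theta$. Hence $0\le H(s)-sH_\theta\le C_\theta\|1\|_\theta$ for all $s$. Together with Step 1 and (B.5), this proves Part 1.

*4) The redundancy is sublinear.* Consider the countable family of distributions $r=(r'+q^{\otimes m})/2$ on $\mathcal Y^m$, where $m\ge1$ and $r'$ is a finitely supported distribution with rational values. Let $r_n$ be the law on $\mathcal Y^n$ that uses $r$ independently on successive $m$-blocks and $q$ on the remaining letters. Then
$$H(n)+D_n(\theta)\le E_\theta[-\log r_n(Y^n)]+E_\theta\log^+\frac{r_n(Y^n)}{P(Y^n)}.$$
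The last term has $w$-mean at most $1$, by Markov's inequality. So, for each $r$,
$$\frac{D_n(\theta)}n\le c_r(\theta)-H_\theta+o(1)\quad\text{in }w\text{-probability},\qquad c_r(\theta)=\frac1mE_\theta[-\log r(Y^m)].$$

Given $\theta$ and $m$, choose $r'\ge P_\theta^m/2$ on a large finite set. On that set $-\log r\le-\log P_\theta^m+\log4$, and off it $-\log r\le\sum_{i\le m}\ell(Y_i)$. If the set is large enough, then $mc_r(\theta)\le H(m)+2$. Therefore $\inf_rc_r(\theta)=H_\theta$. Taking minima over growing finite subfamilies gives $D_n/n\to0$ in $w$-probability. ∎

## Appendix C. Proof of Theorem 5.1

Condition (M) holds with $q=p$.

*1) Direct Part.* The letter counts are sufficient for $\Theta$, and the count of the letter $k$ has mean $np(k)$. A nonnegative integer variable of mean $x$ has entropy at most $g(x)=(1+x)\log(1+x)-x\log x$, which is increasing in $x$.

Given $\eta>0$, choose $k_0$ with $p(k)\le\eta/k^2$ for $k>k_0$. Then
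$$\int D_n\,dw=I(\Theta;Y^n)\le\sum_kg(np(k))\le k_0\,g(n)+\sqrt{n\eta}\int_0^\infty g(x^{-2})\,dx.$$
The integral is finite and $\eta$ is arbitrary, so $\int D_n\,dw=o(\sqrt n)$.

*2) Converse Part.* We use a prior of the kind employed by Boucheron, Gassiat and Ohannessian [17] to bound minimax redundancy. Let $m_j=p(2j-1)+p(2j)$. Choose $\theta_j\in\{2j-1,2j\}$ independently, with probabilities $p(\theta_j)/m_j$. The component $P_\theta$ gives probability $m_j$ to the letter $\theta_j$.

The marginal of this mixture is $p$. Every component is a relabeling of $(m_j)$, which has infinite support and hence positive varentropy.

A sample reveals $\theta_j$ exactly when it visits the $j$th pair. Hence
$$D_n(\theta)=\sum_jv_{n,j}\log\frac{m_j}{p(\theta_j)},\qquad v_{n,j}=1-(1-m_j)^n.$$
Under $w$ the logarithms are independent, with second moments at most $2$. So
$$\operatorname{Var}_wD_n\le2\sum_j\min(1,nm_j)=o(n).$$
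The mean is $I_n=\sum_jv_{n,j}\,h(p(2j)/m_j)$, where $h$ is the binary entropy. Thus $F_n(H,b)=\Phi((b-I_n/\sqrt n)/\sigma)+o(1)$. Theorem 4.1 gives the stated formula with $\kappa=\limsup I_n/\sqrt n$.

Suppose $k^2p(k)\ge c>0$ for infinitely many $k$. For such $k$ take $n=k^2$. Every $j\le k/2$ has $v_{n,j}\ge1-e^{-c}$. Since $p$ is nonincreasing, at most $\log_2(k^2/c)$ of these $j$ satisfy $p(2j)<p(2j-1)/2$. Therefore
$$I_n\ge\big(k/2-O(\log k)\big)(1-e^{-c})\,h(1/3),$$
and $\kappa>0$.

Finally, if $k^2p(k)\to c\in(0,\infty)$, then $m_j\sim c/(2j^2)$ and $h(p(2j)/m_j)\to\log2$. By Riemann sums,
$$\frac{I_n}{\sqrt n}\to\log2\int_0^\infty\big(1-e^{-c/(2x^2)}\big)dx=\sqrt{\pi c/2}\,\log2.\qquad∎$$

## Appendix D. Proof of Theorem 6.1

*A renewal process.* We use a discrete form of Mandelbrot's random cutouts [18]. Let $(L_i)_{i\in\mathbb Z}$ be i.i.d. with
$$\Pr\{L=m\}=\frac{\gamma(m)-\gamma(m+1)}{2m}\qquad(m\ge1),$$
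and the remaining mass at $0$. Then $EL\le1/2$, $E(L-k)^+\le\gamma(k)/2$, and $EL^2=\frac12\sum_k\gamma(k)=\infty$.

Put $C_t=1$ if $t$ lies in none of the intervals $[i,i+L_i)$, and $C_t=0$ otherwise. Resampling $L_{\le0}$ changes $C_{\ge k}$ with probability at most $2E(L-k)^+$. Hence $\beta(k)\le\gamma(k)$.

We have $\Pr\{C_t=1\}\ge1/2$. On this event, the future of $C$ depends only on $L_{>t}$. So $C$ is a stationary renewal process. Its gap $\Delta$, with law $p_\Delta$, has mean at most $2$ and stochastically dominates $L+1$. Thus $E\Delta^2=\infty$, whereas $E\log^2p_\Delta(\Delta)<\infty$ because $E\Delta<\infty$.

The self-information of $C^n$ is the sum of $-\log p_\Delta(\Delta_i)$ over the complete gaps, plus two boundary terms. The boundary terms and the lengths of the incomplete gaps are tight, by stationarity.

*Proof of Part 1.* Take $Y=C$. Its entropy rate is $H=H(\Delta)/E\Delta>0$. By Theorem 2.1, it suffices to show that $(f_n-nH)/\sqrt n$ is not tight.

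Suppose it is, and condition on $C_0=1$. Let $t_i$ be the positive renewal times, and put
$$\zeta_i=-\log p_\Delta(\Delta_i)-H\Delta_i,\qquad V_n=\sum_{i:\,t_i\le n}\zeta_i.$$
Then $V_n/\sqrt n$ is tight. The renewal property at the first time that $|V_k|$ exceeds $2x$ gives
$$\Pr\Big\{\max_{k\le n}|V_k|>2x\Big\}\cdot\min_{0\le k\le n}\Pr\{|V_k|\le x\}\le\Pr\{|V_n|>x\}.$$
So $\max_{k\le n}|V_k|/\sqrt n$ is tight. Since $t_m\le3m$ with probability tending to one, $(\zeta_1+\dots+\zeta_m)/\sqrt m$ is tight. For i.i.d. variables this forces $E\zeta_1^2<\infty$, which contradicts $E\Delta^2=\infty$.

*Proof of Part 2.* Take $\gamma(k)=1/k$. Then $\Pr\{\Delta>m\}\ge c/m^2$ for some $c>0$. Let $A_t$ be the time elapsed since the last renewal at or before $t$, and let
$$\alpha(m)=\Pr\{A_0\ge m\}=\frac1{E\Delta}\sum_{j\ge m}\Pr\{\Delta>j\}.$$
Mixing gives $\alpha(3m)\le\alpha(m)^2+1/m$. Since $\alpha(m)\to0$, it follows that $\alpha(m)=O(1/m)$. Hence $\Pr\{\Delta>m\}=O(m^{-2})$ and $H(A_0)<\infty$.

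Let $(X_t)$ be i.i.d. on a finite alphabet, independent of $C$, with entropy $H:=H(\Delta)$. Under $w$, let $\theta(1),\theta(2),\dots$ be independent fair bits. If $C_t=1$, put $B_t=Y_t=*$. Otherwise put $B_t=X_t$ and $Y_t=(X_t,\theta(A_t))$. The resampling argument gives $\beta_\theta(2k)\le\gamma(k)+\alpha(k)=O(1/k)$.

Let $g_n=-\log\Pr(B^n)$. A complete gap contributes to $g_n-nH$ the term $-\log p_\Delta(\Delta)-H$ and $\Delta-1$ independent terms $-\log\Pr(X_t)-H$. This contribution is centered, with finite positive variance. By Anscombe's theorem, $(g_n-nH)/\sqrt n\Rightarrow N(0,\sigma^2)$ for some $\sigma>0$.

Let $J_n=-\log\Pr(A_0|B^n)$, whose mean is at most $H(A_0)$. Let $K_n$ be the largest value of $A_t$ for $t_1\le t\le n$, with $K_n=0$ if $t_1>n$. For every $\theta$,
$$0\le-\log P_\theta(Y^n)-g_n\le J_n,$$
$$K_n\log2\le f_n-g_n\le J_n+\big(K_n+\min(t_1,n)\big)\log2 .$$
The first line holds because $A_0$ and $B^n$ determine $Y^n$ given $\theta$. For the second, $Y^n$ reveals $\theta(1),\dots,\theta(K_n)$, and given $A_0$ and $B^n$ it involves at most $K_n+\min(t_1,n)$ bits of $\theta$.

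By the first line, every component is asymptotically normal with parameters $H$ and $\sigma$. Moreover $\Pr\{K_n\ge m\}\le n\Pr\{\Delta>m\}$, so $EK_n=O(\sqrt n)$, while $E\min(t_1,n)=O(\log n)$. Hence $D_n(\theta)\le c_1\sqrt n$ uniformly in $\theta$. The right side of (4.1) is therefore at most
$$c_1+\sigma\Phi^{-1}(\varepsilon)=O\big(\sqrt{\log(1/\varepsilon)}\big)\qquad(\varepsilon\to0).$$

On the other hand, $[1,n]$ contains at least $n/3$ complete gaps with probability tending to one. So $\liminf_n\Pr\{K_n\ge x\sqrt n\}\ge1-e^{-c/(3x^2)}$. Taking $x=2b/\log2$, we get for large $b$
$$\liminf_n\Pr\{f_n\ge nH+b\sqrt n\}\ge c_2b^{-2}-\Phi(b/\sigma)\ge\tfrac12c_2b^{-2}$$
with $c_2>0$. By Theorem 2.1, $L_f(H,\varepsilon)\ge c_3\varepsilon^{-1/2}$ for small $\varepsilon$, with $c_3>0$. So (4.1) fails.

*Proof of Part 3.* For $j\ge1$, let $\theta_j$ be independent and uniform on a set of size $2^{4^j}$. Let $P_\theta$ be i.i.d. and give probability $2^{-j}$ to the letter $(j,\theta_j)$. Every component has entropy $2\log2$ and finite varentropy.

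With probability tending to one, some $j\ge\frac34\log_2n$ occurs in the sample, and then $f_n\ge n^{3/2}\log2$. Thus $L_f(a,\varepsilon)=+\infty$ for every $a$. For $a>2\log2$, however, the right side of (4.1) is $-\infty$. ∎
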